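\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Contraction}{\textsc{Contraction}_\infty}
\newcommand{\Cand}{\mathsf{Cand}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\step}{step}

\title{Computing a Fixed Point of Contraction Maps\\ by Querying Medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Li and Yannakakis that
$O(k\log(1/\eps))$ queries suffice to find an $\eps$-fixed point of an
$\ell_\infty$-contraction of $[0,1]^k$. The algorithm is a binary search that
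queries a median of the remaining candidates, and Banach's theorem is the only
outside result used.
\end{abstract}

\section{Introduction}

A self-map of a metric space is a \emph{$(1-\gamma)$-contraction}, where
$\gamma\in(0,1]$, if it multiplies every distance by at most $1-\gamma$. It is
\emph{non-expansive} if it increases no distance. Banach's theorem~\cite{Ban22}
says that a contraction of a nonempty complete metric space has exactly one
fixed point.

Contractions of the cube $[0,1]^k$ under the $\ell_\infty$-norm are of special
interest. Approximating the value of a stochastic game of Shapley~\cite{Sha53}
or of Condon~\cite{Con92} reduces to finding an \emph{$\eps$-fixed point} of
such a map $f$, meaning a point $x$ with $\norm{f(x)-x}_\infty\le\eps$;
see~\cite{EY10}. These reductions make $\eps$ and $\gamma$ exponentially small,
so an algorithm should depend on them at most polylogarithmically. We write
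$\Contraction(\eps,\gamma,k)$ for the problem of finding an $\eps$-fixed point
when $f$ is available only through evaluation queries. The cost of an algorithm
is the number of its queries.

\medskip
\noindent\textbf{Prior work.}
Shellman and Sikorski~\cite{SS03} solved the problem with $O(\log^k(1/\eps))$
queries. Chen, Li and Yannakakis~\cite{CLY24} brought this down to
$O(k\log(1/\eps))$. They cover the cube by $2k$ pyramids around the query point
and prove three geometric lemmas that tell which pyramids can be discarded.
They then show that every set of candidates has a \emph{balanced point}, at
which any answer discards half of the set. That step takes Brouwer's theorem, a
passage to the limit and a rounding argument.

The shortest earlier proof of this bound that we know of measures the
candidates by volume. It builds on~\cite{HLSW25} and is presented
in~\cite[Section~2.2 and appendices]{FH26} and~\cite[Section~4]{CLY26}. It
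avoids the limit and the rounding. It still needs the pyramids, a lemma that a
small ball around the fixed point is never discarded, and the existence of
balanced points. The last is obtained by applying Brouwer's theorem to an
auxiliary map built from volumes of pyramids, a map that~\cite{CLY26} shows to
be non-expansive.

\medskip
\noindent\textbf{Our contribution.}
We prove the bound of~\cite{CLY24} without pyramids, volumes, balanced points
or an auxiliary fixed point problem.

\begin{theorem}\label{thm:main}
For every $k\ge1$ and $\eps\in(0,1)$, a deterministic algorithm finds an
$\eps$-fixed point of any $\ell_\infty$-non-expansive map
$f:[0,1]^k\to[0,1]^k$ with at most $2k\log_2(7/\eps)+1$ queries.
\end{theorem}

Contractions are non-expansive, and for $\eps\ge1/2$ the center of the cube is
a solution without any query. So we obtain the main theorem of~\cite{CLY24}.

\begin{corollary}
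$\Contraction(\eps,\gamma,k)$ can be solved with $O(k\log(1/\eps))$ queries,
uniformly in $\gamma$.
\end{corollary}

\noindent\textit{Remark.}
As in~\cite{CLY24}, all queries lie on a grid of mesh $\Theta(\eps^2)$ and are
chosen by exhaustive search. We simplify the proof of the query bound and make
no claim about running time.

\medskip
\noindent\textbf{Other related work.}
The median rule and its analysis (Lemma~\ref{lem:half}) are due to
Emamjomeh-Zadeh, Kempe and Singhal~\cite[Theorem~3]{EKS16}, who used them for
binary search in graphs. From~\cite{CLY24} we take the candidate-set framework,
the damping of $f$ that removes $\gamma$, and the use of the signs of the
displacement. Exploiting that the fixed point is closer to the answer than to
the query is standard~\cite{STW93,HLSW25}.

The problem has recently been solved in quasipolynomial time~\cite{SF26} and in
polynomial time~\cite{Ope26}. For the latter result we rely on Fearnley's
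exposition~\cite{Fea26}, which states a polynomial query bound. It is the
closest work on contractions to ours, because it already obtains balanced points
by minimization rather than from Brouwer's theorem~\cite[Lemma~3.1]{Fea26}. Its
thought experiment about an omniscient bettor~\cite[Section~3.3]{Fea26} also
suggests a route to a query bound. That route goes through a reduction to a
hidden vector with even coordinates, bettors with thresholds and rules for ties,
the balancing lemma, and multiplicative weights. Here Lemma~\ref{lem:step} takes
the place of the reduction, and a single count replaces the rest.

What we add is the observation that the fixed point problem is directly an
instance of the search problem of~\cite{EKS16}. We are not aware of an earlier
proof along these lines.

\subsection{Sketch of the Proof}

Join two points of the grid $\{0,\ldots,n\}^k$ when their $\ell_\infty$-distance
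is $1$. This is the graph of a chess king, who may change all coordinates in one
move. We rescale and damp $f$ to get a contraction $g$, and let $z$ be a grid
point nearest to its fixed point. From a queried point $a$, let the king move
toward $g(a)$ in every coordinate, arriving at $b$. Two facts give the theorem.
\begin{enumerate}
\item Unless $a$ is already a solution, $b$ is strictly closer to $z$ than $a$
is (Lemma~\ref{lem:step}).
\item If $a$ minimizes the total distance to the candidates, then at most half
of them are strictly closer to $b$ than to $a$ (Lemma~\ref{lem:half}).
\end{enumerate}
So we keep the candidates that are closer to $b$. Their number is at least
halved in each round, and $z$ always remains among them.

\section{Preliminaries}

From now on $\norm{\cdot}$ is the $\ell_\infty$-norm, and $\sgn(t)\in\{-1,0,1\}$
is the sign of $t$. Fix $\eps\in(0,1)$ and a non-expansive map
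$f:[0,1]^k\to[0,1]^k$. Put
\[
m:=\lceil 5/\eps\rceil,\qquad n:=m^2,\qquad V:=\{0,1,\ldots,n\}^k,\qquad
g(x):=(n-m)\,f(x/n).
\]
Then $g$ is a $(1-1/m)$-contraction of $[0,n]^k$, so it has a fixed point $x^*$
by Banach's theorem. Fix $z\in V$ with $\norm{z-x^*}\le1/2$. This point is used
only in the analysis. For every $a\in V$,
\begin{equation}\label{eq:z}
\norm{g(a)-z}\;\le\;\Bigl(1-\frac1m\Bigr)\norm{a-x^*}+\frac12
\;\le\;\Bigl(1-\frac1m\Bigr)\norm{a-z}+1.
\end{equation}

For $a\in V$, define the point $\step(a)$ by
\[
\step(a)_i:=a_i+\sgn\bigl(g(a)_i-a_i\bigr),\qquad i=1,\ldots,k.
\]
It is determined by the single query $f(a/n)$, and $\norm{\step(a)-a}\le1$. It
lies in $V$: since $g(a)_i\in[0,n]$, a coordinate equal to $0$ is never
decreased and a coordinate equal to $n$ is never increased.

\section{Stepping Toward the Fixed Point}

\begin{lemma}\label{lem:step}
If $a\in V$ and $a/n$ is not an $\eps$-fixed point of $f$, then
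$\norm{\step(a)-z}<\norm{a-z}$.
\end{lemma}

\begin{proof}
Let $b=\step(a)$ and $r=\norm{a-z}$. We have $nf(a/n)=g(a)+mf(a/n)$ and
$\norm{f(a/n)}\le1$. Hence the hypothesis and~\eqref{eq:z} give
\[
5m\;\le\;\eps n\;<\;\norm{nf(a/n)-a}\;\le\;m+\norm{g(a)-z}+\norm{z-a}
\;\le\;m+2r+1.
\]
As $r$ and $m$ are integers, $r\ge2m$. Substituting this into~\eqref{eq:z}
yields
\[
\norm{g(a)-z}\;\le\; r-\frac rm+1\;\le\; r-1.
\]

We check that $|b_i-z_i|\le r-1$ for each $i$. If $g(a)_i=a_i$, then
$b_i=g(a)_i$ and we are done. If $g(a)_i>a_i$, then
\[
z_i-r\;\le\;a_i\;<\;g(a)_i\;\le\;z_i+r-1.
\]
Since $a_i$, $z_i$ and $r$ are integers, $b_i=a_i+1$ lies in
$[z_i-r+1,\,z_i+r-1]$. The case $g(a)_i<a_i$ is symmetric.
\end{proof}

\section{The Algorithm}

For a finite set $T\subseteq\mathbb{Z}^k$, let
$\Phi_T(v):=\sum_{y\in T}\norm{v-y}$. A \emph{median} of $T$ is a point of $V$
that minimizes $\Phi_T$ over $V$. It exists because $V$ is finite, and it need
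not belong to $T$.

\begin{algorithm}[ht]
\caption{Finding an $\eps$-fixed point of $f$}\label{alg:main}
\begin{algorithmic}[1]
\State $\Cand^0\gets V$
\For{$t=1,2,\ldots$}
  \State Let $a^t$ be a median of $\Cand^{t-1}$, and \textbf{query} $f(a^t/n)$.
  \State \textbf{if} $\norm{f(a^t/n)-a^t/n}\le\eps$ \textbf{then return} $a^t/n$
  \State $b^t\gets\step(a^t)$
  \State $\Cand^t\gets\bigl\{y\in\Cand^{t-1}:\norm{b^t-y}<\norm{a^t-y}\bigr\}$
\EndFor
\end{algorithmic}
\end{algorithm}

The progress of Algorithm~\ref{alg:main} comes from the following count, which
is proved in Section~\ref{sec:half}.

\begin{lemma}\label{lem:half}
Let $T\subseteq\mathbb{Z}^k$ be finite, and let $a,b\in\mathbb{Z}^k$ satisfy
$\norm{a-b}\le1$ and $\Phi_T(a)\le\Phi_T(b)$. Then at most $|T|/2$ points
$y\in T$ have $\norm{b-y}<\norm{a-y}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any output is an $\eps$-fixed point by the test in line~4. Suppose that the
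first $t$ rounds do not return. In each of them $z$ remains a candidate, by
Lemma~\ref{lem:step}. In each of them the number of candidates is also at least
halved, by Lemma~\ref{lem:half}, which applies because the query is a median
and its step lies in $V$. Therefore
\[
1\;\le\;|\Cand^t|\;\le\;2^{-t}(n+1)^k.
\]
Since $n+1\le(m+1)^2\le(7/\eps)^2$, we get $t\le2k\log_2(7/\eps)$. Each round
makes one query, so the algorithm returns after at most $2k\log_2(7/\eps)+1$
queries.
\end{proof}

\section{Halving at a Median}\label{sec:half}

\begin{proof}[Proof of Lemma~\ref{lem:half}]
Let $h$ be the number of points of $T$ that are strictly closer to $b$ than to
$a$. When we move from $a$ to $b$, the distance to each of them drops by at
least $1$, because distances are integers. The distance to each other point of
$T$ grows by at most $1$. Thus
$0\le\Phi_T(b)-\Phi_T(a)\le-h+(|T|-h)$, that is, $h\le|T|/2$.
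\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\medskip
\noindent\textit{Remark on balanced points.}
Although we had no need for it, the balanced point theorem of~\cite{CLY24}
follows from the same count. It states that if $T\subseteq V$ consists of points
with even coordinates, then some $q\in V$ has the following property: for every
$s\in\{\pm1\}^k$, at least half of $T$ lies in the union of the pyramids
\[
\{y:\ s_i(y_i-q_i)=\norm{y-q}\},\qquad i=1,\ldots,k.
\]

Let $L$ be the set of integer points whose coordinates all have the same parity,
and let $q$ minimize $\Phi_T$ over $L\cap V$. Then $q$ minimizes $\Phi_T$ over
all of $L$. Indeed, a coordinate outside $[0,n]$ can be brought into that
interval by moves of length $2$, none of which increases the distance to any
point of $T$. Given $s$, put $b=q-s\in L$. Suppose that $y\in T$ avoids all $k$
pyramids, and let $r=\norm{y-q}$. Each number $s_i(y_i-q_i)$ is smaller than $r$
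and has the parity of $r$, so it lies in $[-r,r-2]$. Hence
$s_i(y_i-b_i)\in[-r+1,r-1]$ for all $i$, and $y$ is strictly closer to $b$ than
to $q$. By Lemma~\ref{lem:half}, this happens for at most half of $T$.

\section{Conclusions and Discussions}

The $O(k\log(1/\eps))$ bound is the logarithm of the size of a grid, attained by
binary search in the king's graph on that grid. The counting step is valid in
any connected graph. The special feature of the $\ell_\infty$-norm enters in
Lemma~\ref{lem:step}: one move of length $1$ can correct all coordinates at
once, so there is no need to know which of them realize the distance to the
fixed point.

The extensions in~\cite{CLY24} to strong approximation and to the total search
version use the algorithm only as a black box, so they apply to
Algorithm~\ref{alg:main} as well. Our argument does not address the question,
raised there, of whether the bound $O(k\log(1/\eps))$ is tight.

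\end{document}
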